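# A one-page proof that linear functions of the signature are dense in $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chevyrev, Ferrucci, Lee, Lyons, Oberhauser and Tapia proved that linear functions of a random group-like element are dense in $L^p$, $1\le p<\infty$, if its expected signature has infinite radius of convergence. We give a short proof directly from the shuffle identity. One explicit random unit vector supplies bounded approximations to all signature coordinates, and uniqueness of the Fourier transform finishes the argument. The proof needs no point-separation theorem, Hopf algebra structure, tightness or Stone–Weierstrass theorem. It uses only that the radius of convergence is positive.

## 1. Introduction

### The theorem

Let $W$ be the set of finite words in the letters $1,\dots,d$, including the empty word $\varnothing$. Write $|w|$ for the length of $w$. Let $\mathrm{Sh}(u,v)$ be the list, with multiplicity, of all interleavings of the words $u$ and $v$. A family of real numbers $x=(x_w)_{w\in W}$ is *group-like* if

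$$
x_\varnothing=1,\qquad x_u\,x_v=\sum_{w\in \mathrm{Sh}(u,v)}x_w\quad\text{for all }u,v\in W. \tag{1}
$$

Signatures of paths and of geometric rough paths are group-like.

Put $\|x\|_{(\lambda)}=\sum_w\lambda^{|w|}|x_w|$. On each tensor level, the sum of the absolute values of the coordinates is the projective $\ell^1$ norm used in [1]. Let $\widetilde G(\mathbb R^d)$ be the set of group-like $x$ with $\|x\|_{(\lambda)}<\infty$ for all $\lambda>0$, with the topology given by these norms. The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 2.4]). *Let $S$ have law $\mu$, a Borel probability measure on $\widetilde G(\mathbb R^d)$. Suppose that the expected signature $\mathbb ES=(\mathbb ES_w)_{w\in W}$ exists and that $\|\mathbb ES\|_{(\lambda)}<\infty$ for all $\lambda>0$. Then the linear span of the coordinate functions is dense in $L^p(\mu)$ for every $p\in[1,\infty)$.*

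We prove it in a stronger form, which involves no topology on the group.

**Theorem B.** *Let $(S_w)_{w\in W}$ be integrable real random variables that satisfy (1), and let $\mathcal G$ be the $\sigma$-algebra they generate. Suppose that for some $C>0$,*

$$
|\mathbb ES_w|\le C^{|w|}\quad\text{for all }w\in W. \tag{2}
$$

*Then $\mathcal P=\operatorname{span}\{S_w:w\in W\}$ is dense in $L^p(\mathcal G)$ for every $p\in[1,\infty)$.*

Condition (2) says exactly that $\mathbb ES$ has positive radius of convergence.

### Previous work

Ceylan and Prömel [2] proved $L^p$ density for time-augmented rough paths under an exponential moment condition.

The simplest earlier proof of the full Theorem A that I know is the one in [1]. It first proves an $L^p$ Stone–Weierstrass theorem for Radon measures. It applies this to the algebra of matrix coefficients of unitary representations of $\widetilde G(\mathbb R^d)$. That this algebra separates points is imported from Chevyrev and Lyons [3, Theorem 4.8], whose proof uses polynomial identities in matrix Lie algebras. Li, Lyu, Ni and Tao [4] gave a constructive proof of separation using tridiagonal matrices.

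Chevyrev and Lyons also proved that an expected signature with infinite radius of convergence determines the law. Zhao [5, items Q41–Q42] states that a positive radius suffices for this. Combined with duality and the moment bound of Step 1 below, that statement also yields Theorem B. I therefore claim no priority for weakening the hypothesis. I know Zhao's theorem only from the summary of results in [5], and have not compared its proof with the one here.

### What is new

The contribution is the proof, given in full in Section 2. It rests on two observations.

1. There is one explicit random unit vector $\Psi_t\in\ell^2(W)$ whose $w$-th coordinate is $t^{|w|}S_w+O(t^{|w|+1})$ for every word $w$. That it has length one is a one-line consequence of (1).
2. The annihilator of $\mathcal P$ is stable under multiplication by the coordinates of $\Psi_t$. So no algebra of bounded functions has to be constructed, and only small $t$ is needed.

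Beyond basic measure theory, the proof uses two textbook facts.

- **Duality.** Let $1\le p<\infty$ and $1/p+1/q=1$. A subspace of $L^p$ of a probability space is dense if no nonzero element of $L^q$ annihilates it.
- **Fourier uniqueness.** A finite signed Borel measure on $\mathbb R^r$ whose Fourier transform vanishes is zero.

## 2. Proof of Theorem B

All Lebesgue spaces are taken over $\mathcal G$, and $\|\cdot\|_r$ is the $L^r$ norm. Fix $p$ and an even integer $m\ge 2p$. By (1), $\mathcal P$ contains the constants and is closed under multiplication.

### Step 1. A moment bound

Let $|w|=k$. By (1), $(S_w)^m$ is a sum of $(mk)!/(k!)^m\le m^{mk}$ coordinates, each indexed by a word of length $mk$. Taking expectations and using (2) gives

$$
\|S_w\|_m\le (mC)^{|w|}. \tag{3}
$$

In particular $\mathcal P\subset L^m$. Let $\mathcal B$ be the vector space of almost surely bounded random variables that lie in the $L^m$ closure of $\mathcal P$.

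### Step 2. Every element of $\mathcal P$ is an $L^m$ limit of elements of $\mathcal B$

Let $H$ be the real Hilbert space with orthonormal basis $(e_w)_{w\in W}$. For each letter $a$, let $L_a$ be the isometry $e_w\mapsto e_{aw}$. Its adjoint deletes an initial $a$, and sends $e_w$ to $0$ if $w$ does not begin with $a$. Define

$$
h_\varnothing=e_\varnothing,\qquad h_{aw}=(L_a-L_a^*)\,h_w .
$$

By induction on $|w|$,

$$
\|h_w\|_H\le2^{|w|},\qquad h_w-e_w\in\operatorname{span}\{e_u:|u|<|w|\}. \tag{4}
$$

Since $L_a-L_a^*$ is skew-adjoint,

$$
\langle h_{au},h_v\rangle+\langle h_u,h_{av}\rangle=0. \tag{5}
$$

Put $Z_k=\sum_{|w|=k}S_w\,h_w$ and $K=2dmC$. By (3) and (4), the random variable $\|Z_k\|_H$ has $L^m$ norm at most $K^k$. Hence for $0<t<1/K$ the series

$$
\Psi_t=\sum_{k\ge0}t^kZ_k
$$

converges absolutely, both almost surely and in $L^m$.

We claim that $\|\Psi_t\|_H=1$ almost surely. Multiply out $\langle\Psi_t,\Psi_t\rangle$, as absolute convergence permits. The constant term is $1$. For $n\ge1$, the coefficient of $t^n$ is

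$$
\sum_{|u|+|v|=n}\langle h_u,h_v\rangle\,S_uS_v
=\sum_{a=1}^d\ \sum_{|u|+|v|=n-1}\big(\langle h_{au},h_v\rangle+\langle h_u,h_{av}\rangle\big)\sum_{w\in\mathrm{Sh}(u,v)}S_{aw}.
$$

Here we applied (1) and sorted the interleavings by their first letter $a$, which comes from either the first word or the second. The right side is zero by (5), which proves the claim.

Now fix a word $w$. By (4), $\langle e_w,Z_k\rangle$ equals $0$ for $k<|w|$ and equals $S_w$ for $k=|w|$. Therefore

$$
g_{w,t}:=t^{-|w|}\langle e_w,\Psi_t\rangle=S_w+\sum_{k>|w|}t^{k-|w|}\langle e_w,Z_k\rangle .
$$

The terms of this series lie in $\mathcal P$, and the series converges in $L^m$. By the claim, $|g_{w,t}|\le t^{-|w|}$. So $g_{w,t}\in\mathcal B$. Moreover

$$
\|g_{w,t}-S_w\|_m\le K^{|w|}\,\frac{Kt}{1-Kt}\longrightarrow0\qquad\text{as }t\to0.
$$

Step 2 follows by linearity.

### Step 3. The annihilator of $\mathcal P$ is zero

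Let $q$ be the exponent conjugate to $p$, and put

$$
N=\{f\in L^q:\ \mathbb E[fY]=0\text{ for all }Y\in\mathcal P\}.
$$

By duality it suffices to show that $N=\{0\}$.

Let $f\in N$ and $g\in\mathcal B$. Choose $Y_j\in\mathcal P$ with $Y_j\to g$ in $L^m$. For every $Y\in\mathcal P$ we have $Y_jY\in\mathcal P$, so Hölder's inequality gives

$$
|\mathbb E[fgY]|=|\mathbb E[f(g-Y_j)Y]|\le\|f\|_q\,\|g-Y_j\|_{2p}\,\|Y\|_{2p}\longrightarrow0 .
$$

Also $fg\in L^q$, because $g$ is bounded. Thus $fg\in N$.

By iteration $fg^n\in N$, and in particular $\mathbb E[fg^n]=0$, for all $n\ge0$. Since $g$ is bounded, we may sum the exponential series to obtain $\mathbb E[fe^{ig}]=0$. Hence, for every $Y\in\mathcal P$, Step 2 gives

$$
|\mathbb E[fe^{iY}]|=\inf_{g\in\mathcal B}\big|\mathbb E[f(e^{iY}-e^{ig})]\big|\le\|f\|_q\,\inf_{g\in\mathcal B}\|Y-g\|_p=0 .
$$

So for any words $w_1,\dots,w_r$, the finite signed measure

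$$
A\longmapsto\mathbb E\big[f\,\mathbf 1\{(S_{w_1},\dots,S_{w_r})\in A\}\big]
$$

on $\mathbb R^r$ has zero Fourier transform, and therefore vanishes. The events appearing here form an algebra that generates $\mathcal G$. Hence $f=0$ almost surely. $\qquad\blacksquare$

## 3. Consequences

**Proof of Theorem A.** Regard the coordinates as random variables on $(\widetilde G(\mathbb R^d),\mu)$. Condition (2) holds with $C=\|\mathbb ES\|_{(1)}\ge1$.

It remains to check that the coordinates generate the Borel $\sigma$-algebra. They are continuous, hence Borel. Conversely, the topology has a countable base consisting of the sets

$$
\Big\{x\in\widetilde G(\mathbb R^d):\ \sum_w n^{|w|}\,|x_w-y_w|<\frac1j\Big\},
$$

where $n,j$ are positive integers and $y$ is a finitely supported family of rationals. Each such set is measurable with respect to the coordinates. So Theorem B applies. $\qquad\blacksquare$

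The proof used no moment-determinacy theorem. The determinacy results of [3] and [5] follow from it.

**Corollary.** *Let $\mu$ and $\nu$ be probability measures on the set of group-like elements, with the $\sigma$-algebra generated by the coordinates. If their expected signatures exist, are equal and satisfy (2), then $\mu=\nu$.*

*Proof.* The measure $\rho=(\mu+\nu)/2$ has the same expected signature. So the bounded function $d\mu/d\rho-1$ annihilates $\mathcal P$, which is dense in $L^1(\rho)$ by Theorem B. Hence $\mu=\rho$, and so $\mu=\nu$. $\qquad\blacksquare$

Theorem B covers natural examples that Theorem A does not. Consider planar Brownian motion started at the origin and stopped on leaving the unit disc. Its expected signature has a radius of convergence that is positive [6] but finite [7].

## 4. Comparison and attribution

The table lists the ingredients of the proof in [1], including those it imports, and what replaces them.

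| Purpose | Proof in [1] | This proof |
|---|---|---|
| Moment bound | Norm of the iterated coproduct on projective tensor powers | Counting interleavings |
| Bounded functions | Unitarity of representations, via the antipode [3] | One cancellation, by (5) |
| Enough bounded functions | Separation theorem of [3] or [4] | $h_w=e_w+{}$shorter words |
| Products of bounded functions | Tensor products and duals of representations [3] | Hölder's inequality |
| Passage to all of $L^p$ | Density of bounded continuous functions, tightness on a Polish space, Stone–Weierstrass, and damping outside a compact set | Duality and Fourier uniqueness |

Several ideas come from earlier work.

- **Step 1** is an elementary form of the estimates in [3, Proposition 3.4] and [1]. The same count is used for Brownian motion in [8].
- **Step 2** uses the idea of Chevyrev and Lyons [3] that skew-adjoint operators turn group-like elements into bounded functions. Recovering a coordinate from the lowest Taylor coefficient of such a function is the idea of [4], where a separate family of matrices is built for each word. The operators $L_a$ are the creation operators on full Fock space, and the $i(L_a-L_a^*)$ form a free semicircular system in the sense of Voiculescu. Cass and Turner [9] paired such systems with signatures to define kernels.
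- **Step 3** adapts the classical Fourier proof that the Hermite polynomials are complete. Using spare integrability to absorb one bounded factor at a time is in the spirit of Petersen's work on the multidimensional moment problem [10].
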